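\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Nu}{\mathcal{V}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\DL}{\mathcal{D}_{\bL}}
\newcommand{\Ban}{\mathfrak{X}}
\newcommand{\Ep}{\mathcal{E}_{\phi_\alpha}}
\newcommand{\op}{\partial_t^{\star\pmb{\phi}}}
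\newcommand{\one}{\mathbf{1}}

\title{Self-similar Cauchy problems and a size-bias identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patie and Srapionyan showed that a Markov semigroup, time-changed by the inverse of a non-decreasing self-similar Markov process, solves a Cauchy problem driven by a self-similar analogue of the Caputo derivative. Their proof combines Mellin--Barnes integrals with spectral theory. We observe that the equation is a rewriting of one size-bias identity for the inverse process, which we derive in a few lines from the Markov property and scaling. The argument applies to every strongly continuous contraction semigroup on a Banach space and to every Lamperti subordinator with finite mean. The representations in terms of generalized Mittag-Leffler functions follow. Three accompanying assertions of the original theorem, among them analyticity on a half-plane, are false as stated. We give counterexamples and prove corrected versions.
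\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $\alpha\in(0,1)$, the Caputo derivative
\begin{equation}\label{eq:Caputo}
\frac{{}^Cd^\alpha}{dt^\alpha}u(t)=\frac{1}{\Gamma(1-\alpha)}\int_0^t u'(y)(t-y)^{-\alpha}dy
\end{equation}
is tied to the $\alpha$-stable subordinator by a theorem of Baeumer and Meerschaert \cite{BM}. If $\bL$ generates a Markov process, then running this process along the inverse of an independent stable subordinator produces a solution of $\frac{{}^Cd^\alpha}{dt^\alpha}u=\bL u$. Other subordinators lead to other additive convolution kernels, see Toaldo \cite{Toaldo}, Chen \cite{Chen} and the recent notes of Bio\v{c}i\'c and Toaldo \cite{BT}. Hitting times of more general increasing Markov processes were considered by Kolokoltsov \cite{Kol}.

Patie and Srapionyan \cite{PS} found the generalization that preserves the behavior of \eqref{eq:Caputo} under dilations. They replace the stable subordinator by a non-decreasing self-similar Markov process $\chi$, with inverse $\zeta$, and \eqref{eq:Caputo} by a multiplicative convolution operator $\op$. Their main result \cite[Theorem 4.1]{PS} states that $u(t)=\E[P_{\zeta_t}f]$ solves
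\begin{equation}\label{eq:Cauchy}
\op u(t)=\bL u(t),\qquad u(0)=f,
\end{equation}
when $P$ is a Markov semigroup on $L^2(\nu)$, with generator $\bL$, which is either normal or has an eigenfunction expansion. It also expresses $u$ through a generalized Mittag-Leffler function $\Ep$. The proof starts from the Mellin transform of $\zeta_1$, supplied by the theory of Bernstein-gamma functions \cite{PSav}. Estimates along vertical lines give a Mellin--Barnes integral for $\Ep$, a series computation or a contour shift gives an eigenfunction relation, and this relation is carried through each of the two spectral decompositions. This suggests two questions.
\begin{enumerate}
\item Which property of $\zeta$ is responsible for \eqref{eq:Cauchy}, and can it be proved without computing the law of $\zeta_1$?
\item Does the equation require any spectral hypothesis?
\end{enumerate}

Both are answered by the following observation. Let $\kappa$ be the finite measure on $(0,1]$ built in \eqref{eq:phi} from the Lamperti subordinator of $\chi$, and let $Z=\chi_1^{-\alpha}$, so that $\zeta_t$ has the law of $t^\alpha Z$. Then
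\[
\op u(t)=\int (tr)^{1-\alpha}u'(tr)\,\kappa(dr)
\qquad\text{and}\qquad
\E[G(Z)]=\alpha\int\E[Z\,G(r^\alpha Z)]\,\kappa(dr).
\]
The first formula is a change of variable. The second is the Markov property of $\chi$ at time $1$. Differentiating $u(t)=\E[P_{t^\alpha Z}f]$ brings down a factor $Z$, and averaging against $\kappa$ removes it:
\[
\op u(t)=\alpha\int\E\big[Z\,P_{(tr)^\alpha Z}\bL f\big]\kappa(dr)=\E\big[P_{t^\alpha Z}\bL f\big]=\bL u(t).
\]
This is the entire proof of \eqref{eq:Cauchy}. It involves no special function, complex analysis or spectral theory, and no result of \cite{PS}. The spectral formulas, which were the route to the equation in \cite{PS}, are obtained separately by integrating $e^{-\lambda s}$ against the law of $\zeta_t$.

We do not claim the size-bias identity as a new fact. In view of the entrance law found by Bertoin and Caballero \cite{BC}, it is equivalent to the integral equation of Carmona, Petit and Yor \cite{CPY} for the exponential functional of a subordinator, see also Pardo, Rivero and van Schaik \cite{PRS} and Remark~\ref{rem:CPY}. The device of applying the Markov property to an integral functional and undoing the Lamperti clock comes from the moment computations of Bertoin and Yor \cite{BY}. Our contribution is to recognize \eqref{eq:Cauchy} as this identity, and to prove the identity directly, with no prior knowledge of densities or moments.

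On the analytic side, the closest work is that of Bender and Butko \cite{BB} and of Bender, Bormann and Butko \cite{BBB}, who solve Volterra equations with homogeneous kernels by a randomly scaled time. The paper \cite{BBB} covers arbitrary strongly continuous semigroups by means of the Hille--Phillips calculus. It assumes an integrability condition on the kernel and the complete monotonicity of an associated entire function, and the random time is specified through that function. We are not aware of an earlier proof of \cite[Theorem 4.1]{PS} other than the original one.

Three parts of that theorem cannot be proved as printed. They are the analyticity of $u$ on a half-plane, its vanishing at infinity, and the eigenfunction series for data not covered by the assumed expansion. Remark~\ref{rem:compare} lists the corrections. Everything else is proved here under weaker hypotheses.

The plan is as follows. Section~\ref{sec:inverse} establishes the size-bias identity, and Section~\ref{sec:operator} turns it into a differentiation rule for $\op$. Section~\ref{sec:Cauchy} contains the main theorem. Section~\ref{sec:examples} gives examples, including those that make the corrections necessary.

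\section{A size-bias identity for the inverse of a self-similar Markov process}\label{sec:inverse}

Fix $\alpha\in(0,1)$. Let $\B$ be the set of Laplace exponents $\phi(p)=-\ln\E[e^{-p\Tau_1}]$ of non-zero, unkilled subordinators $\Tau$ with finite mean. Let $b\geq0$ be the drift of $\Tau$, and let $y\mapsto m(e^{-y})$ be the tail of its L\'evy measure, so that $m$ is non-negative and non-decreasing on $(0,1)$. The L\'evy--Khintchine formula reads
\begin{equation}\label{eq:phi}
\phi(p)=p\int r^p\,\kappa(dr),\quad p>0,\qquad\text{where}\qquad
\kappa(dr)=b\,\delta_1(dr)+\frac{m(r)}{r}\one_{(0,1)}(r)\,dr.
\end{equation}
The total mass of $\kappa$ is $\phi'(0^+)\in(0,\infty)$.

The self-similar Markov process $\chi$ associated with $\phi\in\B$ by Lamperti \cite{Lamperti} is defined under $\Prob_x$, $x>0$, by
\begin{equation}\label{eq:Lamperti}
\chi_s=x\,e^{\Tau_v},\qquad\text{where } s=x^\alpha\int_0^v e^{\alpha\Tau_w}dw .
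\end{equation}
As in \cite{PS}, we work with this process issued from $0$, whose law we denote by $\Prob$; see \cite{BC} for the entrance from $0$. All we use is that, under $\Prob$, $\chi$ is a non-decreasing, right-continuous Markov process with the transitions given by \eqref{eq:Lamperti}, and that for $s>0$ we have $0<\chi_s<\infty$ and $\chi_s\stackrel{d}{=}s^{1/\alpha}\chi_1$. We set
\[
\zeta_t=\inf\{s>0;\ \chi_s>t\},\qquad Z=\chi_1^{-\alpha}.
\]
The generalized Mittag-Leffler function of \cite{PS} is the power series
\begin{equation}\label{eq:ML}
\Ep(z)=1+\frac{1}{\alpha\phi'(0^+)}\sum_{n=1}^\infty\frac{z^n}{n\prod_{j=1}^{n-1}\phi(\alpha j)},\qquad |z|<\phi(\infty),
\end{equation}
together with its analytic continuation.

\begin{proposition}\label{prop:Z}
Let $\phi\in\B$.
\begin{enumerate}[(i)]
\item For every $t\geq0$, $\zeta_t\stackrel{d}{=}t^\alpha Z$.
\item For every Borel function $G\geq0$ on $(0,\infty)$,
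\begin{equation}\label{eq:key}
\E[G(Z)]=\alpha\int\E\big[Z\,G(r^\alpha Z)\big]\kappa(dr).
\end{equation}
In particular, $\alpha\,\E[Z]=1/\phi'(0^+)<\infty$.
\item The function $\Ep$ extends analytically to $\Re(z)<\phi(\infty)$, and there $\Ep(z)=\E[e^{zZ}]$.
\item If $m\not\equiv0$, then $Z$ has a density.
\end{enumerate}
\end{proposition}

Only (i) and (ii) enter the proof of \eqref{eq:Cauchy}. Item (iii) identifies the special function, and (iv) serves for the limit $t\to\infty$.

\begin{example}[Stable subordinator]\label{ex:stable}
Let $b=0$ and $m(r)=r^\alpha(1-r)^{-\alpha}/\Gamma(1-\alpha)$. The beta integral gives $\phi(p)=\Gamma(p+\alpha)/\Gamma(p)$. The product in \eqref{eq:ML} telescopes, and $\Ep$ is the classical Mittag-Leffler function $\mathcal{E}_\alpha(z)=\sum_{n\geq0}z^n/\Gamma(\alpha n+1)$.
\end{example}

\begin{remark}\label{rem:CPY}
Identity \eqref{eq:key} says that $Z\stackrel{d}{=}R^\alpha\widehat Z$, where $\widehat Z$ has the size-biased law of $Z$ and $R$ is independent with law $\kappa/\phi'(0^+)$. By \cite{BC}, $\widehat Z$ is distributed as $\int_0^\infty e^{-\alpha\Tau_v}dv$. Written for the density $q$ of this variable, \eqref{eq:key} becomes
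\[
(1-\alpha bx)\,q(x)=\int_x^\infty m\big((x/y)^{1/\alpha}\big)q(y)\,dy,
\]
which is \cite[Proposition 2.1]{CPY}. None of this is used below.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
(i) For $s>0$ we have $\{\zeta_t<s\}\subseteq\{\chi_s>t\}\subseteq\{\zeta_t\leq s\}$, and $\Prob(\chi_s>t)=\Prob(t^\alpha Z<s)$ by scaling. Hence the two distribution functions agree at their common continuity points.

(ii) All integrands here are non-negative, so the integrals may be exchanged freely. For Borel $F\geq0$,
\begin{equation}\label{eq:renewal}
\int_0^\infty dv\int\kappa(dr)\,\E[F(\Tau_v-\ln r)]=\int_0^\infty F(w)\,dw .
\end{equation}
Indeed, the two sides define measures on $[0,\infty)$ with the same Laplace transform $\frac{1}{\phi(p)}\cdot\frac{\phi(p)}{p}=\frac1p$. Take a Borel function $k\geq0$ and put
\[
G(y)=\int_0^y k(w)\frac{dw}{w},\qquad h(y)=\int k(r^\alpha y)\,\kappa(dr),\qquad Y_s=\chi_s^{-\alpha}.
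\]
In \eqref{eq:Lamperti} we have $dv=Y_s\,ds$. With $y=x^{-\alpha}$, \eqref{eq:renewal} therefore gives
\[
\E_x\int_0^\infty Y_s\,h(Y_s)\,ds=\E\int_0^\infty h(ye^{-\alpha\Tau_v})\,dv=\int_0^\infty k(ye^{-\alpha w})\,dw=\frac{G(y)}{\alpha}.
\]
Now apply the Markov property at time $1$, where $Y_1=Z$, and then use $Y_s\stackrel{d}{=}Z/s$:
\[
\frac{\E[G(Z)]}{\alpha}=\E\int_1^\infty Y_s\,h(Y_s)\,ds=\E\Big[Z\int_1^\infty h(Z/s)\frac{ds}{s}\Big]=\int\E\big[Z\,G(r^\alpha Z)\big]\kappa(dr).
\]
For $a>0$ and $k=n\one_{(a,ae^{1/n})}$, the function $G$ increases to $\one_{(a,\infty)}$ as $n\to\infty$. So the two measures in \eqref{eq:key} agree on every $(a,\infty)$. The first is a probability measure, and hence they coincide. Taking $G\equiv1$ gives $\E[Z]$.

(iii) With $G(y)=y^n$, $n\geq1$, \eqref{eq:key} and \eqref{eq:phi} give $\E[Z^{n+1}]=n\,\E[Z^n]/\phi(\alpha n)$. By induction, $\E[Z^n]/n!$ is the $n$-th coefficient of \eqref{eq:ML}. This series has radius of convergence $\phi(\infty)$ by the ratio test. Hence $\E[e^{zZ}]$ is finite and analytic on $\Re(z)<\phi(\infty)$, and it equals \eqref{eq:ML} on the disc.

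(iv) For bounded $G\geq0$, rewrite \eqref{eq:key} as
\begin{equation}\label{eq:split}
\E\big[(1-\alpha bZ)G(Z)\big]=\alpha\,\E\Big[Z\int_0^1G(r^\alpha Z)\frac{m(r)}{r}dr\Big].
\end{equation}
The right side vanishes if $G$ is the indicator of a Lebesgue null set. Splitting such a set according to the sign of $1-\alpha by$, we see that the singular part of the law of $Z$ is zero if $b=0$, and is at most an atom at $a=1/(\alpha b)$ if $b>0$. In the latter case take $G=\one_{(a-a\epsilon,a)}$. The left side of \eqref{eq:split} is at most $\epsilon\,\Prob(a-a\epsilon<Z<a)=o(\epsilon)$. The right side is at least $\epsilon\,a\,\Prob(Z=a)\,m((1-\epsilon)^{1/\alpha})$. Since $m(1^-)>0$, there is no atom.
\end{proof}

\section{Multiplicative convolution operators and the inverse process}\label{sec:operator}

Let $\Ban$ be a Banach space. Integrals and expectations with values in $\Ban$ are Bochner integrals. The following operator is the one that \cite{PS} attaches to the symbol $\pmb{\phi}(z)=\frac{z}{z-\alpha}\phi(z-\alpha)$.

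\begin{definition}
Let $\phi\in\B$ and $m_\alpha(r)=r^{-\alpha}m(r)$. Let $u:[0,\infty)\to\Ban$ be locally absolutely continuous, and of class $C^1$ on $(0,\infty)$. For $t>0$ we set
\[
\op u(t)=b\,t^{1-\alpha}u'(t)+t^{-\alpha}\int_0^tu'(y)\,m_\alpha\Big(\frac yt\Big)dy,
\]
provided the integral converges absolutely.
\end{definition}

In Example~\ref{ex:stable} this is the Caputo derivative \eqref{eq:Caputo}. In general, the substitution $y=tr$ gives
\begin{equation}\label{eq:average}
\op u(t)=\int(tr)^{1-\alpha}u'(tr)\,\kappa(dr).
\end{equation}
The next result says that averaging over $\zeta_t$ converts the ordinary derivative into $\op$.

\begin{proposition}\label{prop:rule}
Let $\phi\in\B$, let $g\in C^1([0,\infty),\Ban)$ satisfy $\|g'\|\leq M$, and put $u(t)=\E[g(\zeta_t)]$. Then $u$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, $u(0)=g(0)$, and for all $t>0$,
\[
\|u'(t)\|\leq\frac{M\,t^{\alpha-1}}{\phi'(0^+)}\qquad\text{and}\qquad\op u(t)=\E[g'(\zeta_t)].
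\]
\end{proposition}

\begin{example}
For $g(s)=e^{-\lambda s}$ with $\Re(\lambda)\geq0$, we find that $t\mapsto\Ep(-\lambda t^\alpha)$ is an eigenfunction of $\op$ with eigenvalue $-\lambda$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
We have $u(t)=\E[g(t^\alpha Z)]$, with $g$ Lipschitz and $\E[Z]<\infty$. By dominated convergence, $u$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with
\[
y^{1-\alpha}u'(y)=\alpha\,\E\big[Z\,g'(y^\alpha Z)\big],\qquad y>0.
\]
The right side has norm at most $M/\phi'(0^+)$. This gives the bound on $u'$, the absolute continuity of $u$, and the absolute convergence of \eqref{eq:average}. Being an equality of probability measures, \eqref{eq:key} applies to the bounded continuous $\Ban$-valued function $G=g'(t^\alpha\,\cdot)$. Hence
\[
\op u(t)=\alpha\int\E\big[Z\,g'(t^\alpha r^\alpha Z)\big]\kappa(dr)=\E[g'(t^\alpha Z)].\qedhere
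\]
\end{proof}

\section{Stochastic and spectral representations of the solution}\label{sec:Cauchy}

Let $P=(P_s)_{s\geq0}$ be a strongly continuous contraction semigroup on $\Ban$, with generator $(\bL,\calD(\bL))$, and define
\[
P^{\phi_\alpha}_tf=\E[P_{\zeta_t}f]=\int_{[0,\infty)}P_sf\;\Prob(\zeta_t\in ds).
\]
In \cite{PS}, $P$ is the semigroup on $\Ban=L^2(\nu)$ of a Markov process $X$ with invariant measure $\nu$. Then $P^{\phi_\alpha}_tf(x)=\E_x[f(X_{\zeta_t})]$, with $X$ independent of $\chi$. We recall the two spectral hypotheses made there, taking $L^2(\nu)$ over the complex numbers.

\begin{assumption}\label{as:normal}
The operators $P_s$ are normal on $L^2(\nu)$.
\end{assumption}

By the spectral theorem for normal semigroups \cite[Chapter 13]{Rudin}, there is then a resolution of the identity $\II$ on the spectrum $\Lambda\subseteq\{\Re(\lambda)\geq0\}$ of $-\bL$ such that $P_s=\int e^{-\lambda s}d\II(\lambda)$. Moreover, $f\in\calD(\bL)$ if and only if $\int|\lambda|^2\,d\langle\II(\lambda)f,f\rangle_\nu<\infty$.

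\begin{assumption}\label{as:series}
There are biorthogonal sequences $(\Poly_n)_{n\geq0}$ and $(\Nu_n)_{n\geq0}$ in $L^2(\nu)$ with the following properties. The $\Poly_n$ span a dense subspace and form a Bessel sequence, that is, $\|\sum a_n\Poly_n\|_\nu^2\leq B\sum|a_n|^2$ for some $B>0$. They satisfy $P_s\Poly_n=e^{-\lambda_ns}\Poly_n$, with $\Re(\lambda_n)\geq0$ and $|\lambda_n|$ non-decreasing. For some $T>0$ and some dense set $\calD$,
\begin{equation}\label{eq:expansion}
P_sf=\sum_{n=0}^\infty e^{-\lambda_ns}\langle f,\Nu_n\rangle_\nu\Poly_n,\qquad f\in\calD,\ s>T.
\end{equation}
\end{assumption}

In this case we write $\Lambda=\{\lambda_n;\ n\geq0\}$, and we leave aside the trivial situation $\Lambda=\{0\}$, in which $P_s$ is the identity. The initial data are taken in
\begin{equation}\label{eq:DL}
\DL=\big\{f\in L^2(\nu);\ (\lambda_n\langle f,\Nu_n\rangle_\nu)_{n\geq0}\in\ell^2\big\}\subseteq\calD(\bL).
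\end{equation}
The inclusion in \eqref{eq:DL} belongs to the set-up of \cite{PS}, and we keep it as part of Assumption~\ref{as:series}. We call $f$ \emph{admissible} in each of the following two cases.
\begin{enumerate}[(a)]
\item Assumption~\ref{as:normal} holds and $f\in\calD(\bL)$.
\item Assumption~\ref{as:series} holds, $f\in\DL$, and either $f\in\calD$ or the $\Nu_n$ span a dense subspace.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\phi\in\B$, let $P$ be a strongly continuous contraction semigroup on a Banach space $\Ban$, let $f\in\calD(\bL)$, and put $u(t)=P^{\phi_\alpha}_tf$.
\begin{enumerate}[(i)]
\item The function $u$ belongs to $C([0,\infty),\Ban)\cap C^1((0,\infty),\Ban)$, takes values in $\calD(\bL)$, and solves
\begin{align*}
\op u(t)&=\bL u(t),\qquad t>0,\\
u(0)&=f.
\end{align*}
Moreover, $\|u'(t)\|\leq t^{\alpha-1}\|\bL f\|/\phi'(0^+)$, so that $u'$ vanishes at infinity.
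\end{enumerate}
Suppose in addition that $\Ban=L^2(\nu)$ and that $f$ is admissible.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item For all $t\geq0$ we have in $L^2(\nu)$, in cases (a) and (b) respectively,
\[
u(t)=\int_\Lambda\Ep(-\lambda t^\alpha)\,d\II(\lambda)f,\qquad\qquad
u(t)=\sum_{n=0}^\infty\Ep(-\lambda_nt^\alpha)\langle f,\Nu_n\rangle_\nu\Poly_n .
\]
\item If $|\arg\lambda|\leq(1-\alpha)\frac\pi2$ for all $\lambda\in\Lambda\setminus\{0\}$, then $t\mapsto u(t)$ and $t\mapsto\bL u(t)$ extend analytically to the half-plane $\Re(z)>0$.
\item If $m\not\equiv0$, or if $\Lambda\cap i\R\subseteq\{0\}$, then as $t\to\infty$, $u(t)$ converges to the stationary part of $f$, namely $\II(\{0\})f$ in case (a) and $\sum_{\lambda_n=0}\langle f,\Nu_n\rangle_\nu\Poly_n$ in case (b).
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite[Theorem 4.1]{PS}, $\phi$ is restricted to a subclass $\B_{\partial^\star}$ of exponents that extend to $(-\alpha,\infty)$, one of the two assumptions is required throughout, and $t>T$ is imposed under the second. Item (i) gives the equation for all data considered there, without these restrictions. Our statement departs from the printed one in three places, and in each the printed version is false.
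\begin{enumerate}
\item Analyticity on $\Re(z)>0$, or on $\Re(z)>T$, is asserted there with no condition on $\Lambda$. This fails even for the Caputo derivative, and the angle in (iii) cannot be enlarged (Section~\ref{sec:analytic}).
\item The function $u$ is asserted to vanish at infinity. This fails when $f$ has a non-zero stationary part (Section~\ref{sec:constants}), and (iv) gives the true limit. If $m\equiv0$, then \eqref{eq:split} shows that $u(t)=P_{t^\alpha/(\alpha b)}f$, which need not converge.
\item The series is asserted for all $f\in\DL$, although \eqref{eq:expansion} is assumed only on $\calD$. Without the last condition in (b) it can fail (Section~\ref{sec:incomplete}). If \eqref{eq:expansion} is understood to hold on $\DL$, that condition is automatic.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The function $g(s)=P_sf$ is $C^1$, and $g'(s)=\bL P_sf=P_s\bL f$ has norm at most $\|\bL f\|$. Proposition~\ref{prop:rule} gives the regularity of $u$, the bound on $u'$, and $\op u(t)=\E[\bL P_{\zeta_t}f]$. Since $\bL$ is closed, $u(t)\in\calD(\bL)$ and this expectation equals $\bL u(t)$.
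\end{proof}

For the remaining items, we reduce both cases to multiplication by $e^{-\lambda s}$.

\begin{lemma}\label{lem:S}
Let $f$ be admissible and, in case (b), write $c_n=\langle f,\Nu_n\rangle_\nu$. Define
\[
\text{(a)}\quad\rho=\langle\II(\cdot)f,f\rangle_\nu,\quad S[\psi]=\int\psi\,d\II f;\qquad\quad
\text{(b)}\quad\rho=\sum_n|c_n|^2\delta_{\lambda_n},\quad S[\psi]=\sum_n\psi(\lambda_n)c_n\Poly_n.
\]
Then $\int(1+|\lambda|^2)\,d\rho<\infty$, the operator $S:L^2(\rho)\to L^2(\nu)$ is bounded, and $P_sf=S[e^{-\lambda s}]$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Case (a) is the spectral theorem. In case (b), $(\lambda_nc_n)\in\ell^2$, and $(c_n)\in\ell^2$ because $|\lambda_n|$ is eventually bounded away from $0$. The Bessel property gives $\|S\|\leq\sqrt B$, and termwise we have $P_sS[1]=S[e^{-\lambda s}]$. It remains to show that $h=f-S[1]$ is zero.

By biorthogonality, $h$ lies in the closed subspace $N$ of vectors orthogonal to every $\Nu_n$. If the $\Nu_n$ span a dense subspace, we are done. Otherwise $f\in\calD$, and \eqref{eq:expansion} gives $P_sh=0$ for $s>T$. The relation $\langle P_s\,\cdot,\Nu_n\rangle_\nu=e^{-\lambda_ns}\langle\cdot,\Nu_n\rangle_\nu$ holds on each $\Poly_j$, hence everywhere, so $N$ is invariant under $P$. As $N\subseteq\DL\subseteq\calD(\bL)$, the generator of $P|_N$ is closed and everywhere defined, hence bounded. Thus $P_s|_N$ is invertible, and $h=0$.
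\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)--(iv)]
By Lemma~\ref{lem:S}, $P_sf=S[e^{-\lambda s}]$. Differentiating in $s$ gives $\bL P_sf=S[-\lambda e^{-\lambda s}]$. Put $s=\zeta_t$ and take expectations. Since $S$ is bounded, Fubini's theorem and Proposition~\ref{prop:Z} yield
\begin{equation}\label{eq:uS}
u(t)=S\big[\Ep(-\lambda t^\alpha)\big],\qquad\bL u(t)=S\big[-\lambda\,\Ep(-\lambda t^\alpha)\big].
\end{equation}
The first formula is (ii).

Under the hypothesis of (iii), $\Re(\lambda z^\alpha)\geq0$ whenever $\lambda\in\Lambda$ and $\Re(z)>0$. So $\Ep(-\lambda z^\alpha)=\E[e^{-\lambda z^\alpha Z}]$ is analytic in $z$ and bounded by $1$. As $1$ and $\lambda$ lie in $L^2(\rho)$, the two functions inside the brackets in \eqref{eq:uS}, with $z$ in place of $t$, are bounded and weakly analytic with values in $L^2(\rho)$. They are therefore analytic, and so are their images under $S$.

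For (iv), we have $\Ep(-\lambda t^\alpha)\to0$ for every $\lambda\in\Lambda\setminus\{0\}$. If $\Re(\lambda)>0$, this holds because $Z>0$. If $\lambda$ is purely imaginary, then $m\not\equiv0$ by hypothesis, and it follows from Proposition~\ref{prop:Z}(iv) and the Riemann--Lebesgue lemma. By dominated convergence in $L^2(\rho)$, $u(t)\to S[\one_{\{0\}}]$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Semigroups with real spectrum}\label{sec:constants}
Every conclusion of Theorem~\ref{thm:main} holds for admissible $f$ when $\Lambda\subseteq[0,\infty)$. This covers all self-adjoint semigroups, such as the squared Bessel, Laguerre and Jacobi semigroups of \cite[Section 5]{PS}. It also covers the generalized Laguerre and Jacobi semigroups treated there under Assumption~\ref{as:series}, which have real eigenvalues and $\calD=L^2(\nu)$.

When $\nu$ is a probability measure, as for the Laguerre semigroup, the datum $f\equiv1$ gives $u\equiv1$. So $u$ need not vanish at infinity.

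\subsection{Rotations and stable motions on the circle}\label{sec:analytic}
Let $\nu$ be the uniform law on the circle $\R/2\pi\mathbb{Z}$, and let $e_n(x)=e^{inx}$. For $0<\beta\leq1$, let $X$ be the $\beta$-stable subordinator modulo $2\pi$, which for $\beta=1$ means the rotation $X_s=X_0+s$. Then $P_se_n=e^{-\lambda_ns}e_n$ with $\lambda_n=(-in)^\beta$, $n\in\mathbb{Z}$, so that $|\arg\lambda_n|=\beta\pi/2$ for $n\neq0$. Both assumptions hold, with $\Poly_n=\Nu_n=e_n$ listed by increasing $|n|$ and $\calD=L^2(\nu)$. The real function $f=\sum_{n\neq0}n^{-2}e_n$ is admissible.

Suppose that $\phi(\infty)=\infty$, so that $\Ep$ is entire, and that $u$ extends analytically to some half-plane $\Re(z)>T\geq0$. By the identity theorem, $\langle u(z),e_n\rangle_\nu=n^{-2}\Ep(-\lambda_nz^\alpha)$ there. Hence
\begin{equation}\label{eq:growth}
|\Ep(-\lambda_nz^\alpha)|\leq n^2\|u(z)\|_\nu,\qquad n\geq1.
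\end{equation}
We test this at $z=Re^{-i\theta}$, with $\theta<\pi/2$ close to $\pi/2$ and $R\cos\theta>T$.

First take the Caputo derivative of Example~\ref{ex:stable}, whose exponent lies in $\B_{\partial^\star}$, with $\alpha>1/2$ and $\beta=1$. Then $-\lambda_nz^\alpha=nR^\alpha e^{i(\pi/2-\alpha\theta)}$, and $0<\pi/2-\alpha\theta<\alpha\pi/2$. Along any ray with $|\arg w|<\alpha\pi/2$ one has $\mathcal{E}_\alpha(w)\sim\alpha^{-1}\exp(w^{1/\alpha})$ as $|w|\to\infty$, see \cite[Chapter 3]{GKMR}. So the left side of \eqref{eq:growth} grows like $\exp(cn^{1/\alpha})$ with $c>0$, a contradiction. Thus $u$ is not analytic on any half-plane $\Re(z)>T$.

Next take any $\alpha\in(0,1)$, any $\beta\in(1-\alpha,1]$, and $\phi(p)=p/\alpha$, for which $\Ep=\exp$. Now $\arg(\lambda_nz^\alpha)=-\beta\pi/2-\alpha\theta$ lies in $(-\pi,-\pi/2)$. The left side of \eqref{eq:growth} equals $\exp(cn^\beta)$ with $c>0$, again a contradiction. So the angle $(1-\alpha)\pi/2$ in Theorem~\ref{thm:main}(iii) is optimal for every $\alpha$.

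\subsection{An incomplete biorthogonal sequence}\label{sec:incomplete}
With the same $\nu$, let $X$ jump at rate $1$ to an independent point of law $\nu$, so that $\bL f=\int f\,d\nu-f$. Choose an orthonormal basis $(g_n)_{n\geq0}$ of the functions with mean zero, and set
\[
\Poly_0=\Nu_0=1,\quad\lambda_0=0,\qquad\Poly_n=2^{-n}(g_0+g_n),\quad\Nu_n=2^ng_n,\quad\lambda_n=1\quad(n\geq1).
\]
These sequences are biorthogonal, and $(\Poly_n)$ is Bessel because $\sum\|\Poly_n\|_\nu^2<\infty$. A vector orthogonal to every $\Poly_n$ has mean zero and the same coefficient on each $g_n$, $n\geq1$, namely minus its coefficient on $g_0$. It is therefore zero. Thus Assumption~\ref{as:series} holds with $\calD$ the linear span of the $\Poly_n$, and \eqref{eq:DL} holds since $\bL$ is bounded.

The datum $f=g_0$ belongs to $\DL$, and all its coefficients $\langle f,\Nu_n\rangle_\nu$ vanish. Yet $u(t)=\Ep(-t^\alpha)g_0\neq0$ for every $t$. So the series in Theorem~\ref{thm:main}(ii) does not represent $u$ for this datum, although $u$ solves the Cauchy problem by Theorem~\ref{thm:main}(i).

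\end{document}
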